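\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Exact sub-optimality of the Bayesian lasso\\ and other light-tailed shrinkage priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
The posterior of the Bayesian lasso is known to miss the minimax radius $\sqrt{\log n}$ in the normal means problem with one signal. Bhattacharya, Pati, Pillai and Dunson conjectured that this holds for all global-local priors whose local variances have exponential tails, subject to some condition near zero. They also asked about empirical Bayes, and later suggested that the gap is a power of $n$. We settle the three questions. We find the necessary and sufficient condition near zero, and under it the hierarchical posterior has radius at least of order $n^{1/4}$ at every mean vector. The exponent is optimal. For regular exponential and stretched exponential tails we determine the radius itself, with its leading constant, through an explicit one-dimensional minimization. The answer has a discontinuous phase transition: for the Bayesian lasso, the squared radius jumps from order $n^{1/2}$ to $n^{2/3}$ when a single signal crosses $(3/\sqrt2)\,n^{1/6}$. Finally, we bound the rate attainable by any choice of the global parameter in terms of the tail of the local distribution, and show that the bound is sharp for a wide class of tails.

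\section{Introduction}

Many penalized estimators of a high-dimensional parameter are posterior modes. The lasso \cite{tib}, for instance, is the mode under a double-exponential prior. The Bayesian lasso \cite{pc} adds a hyperprior on the penalty and reports the whole posterior, so that tuning and uncertainty quantification come from a single calculation. It belongs to the family of global-local Gaussian mixtures \cite{ps}, as does the normal-gamma prior \cite{gb}. Whether such a posterior is a useful description of uncertainty depends on how far its draws lie from the truth.

For sparse normal means, the minimax rate is attained by suitable point mass mixtures \cite{cv}. It is also attained by the horseshoe and other heavy-tailed mixtures with a well chosen global parameter \cite{vkv,vss,gc,song}. Less is known about light tails. Bhattacharya, Pati, Pillai and Dunson \cite[Theorem 3.7]{bppd} considered exponential local variances and one signal much larger than $\sqrt{\log n}$. They showed that the hierarchical posterior gives vanishing mass to the ball of radius $\sqrt{\log n}$ around the truth; the later version \cite[Theorem 4.2]{bdpp} allows any constant multiple of this radius. Both papers conjecture that an exponential tail suffices, together with an unspecified condition near zero, and both leave empirical Bayes open. The second also suggests that the loss is polynomial in $n$.

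For a double-exponential prior with a deterministic rate $\lambda_n=o(\sqrt n)$, \cite{csv} proved that the posterior radius at the zero vector is at least a multiple of $\sqrt n\min(1,1/\lambda_n)$. Related negative results are in \cite{sl} for $L_1$ loss and in \cite{cm} for empirical Bayes with a Laplace slab. These results do not say which global parameter the data select under a global-local prior. For bounded local variances and $\norm{\theta_0}_2^2=O(\sqrt n)$, \cite{gy} found the limiting risk of the posterior mean, which is governed by global variances of order $n^{-1/2}$. The same scale appears in our lower bound.

Theorem \ref{thm:floor} below proves the conjecture of \cite{bppd}, replaces $\sqrt{\log n}$ by the optimal order $n^{1/4}$, and removes all assumptions on the mean vector. It also treats empirical Bayes and identifies the exact condition near zero. Theorem \ref{thm:exact} then determines the posterior radius, including the constant. Table \ref{tab} shows what it gives in the setting of \cite{bppd}. Theorem \ref{thm:any} describes how much can be gained by choosing the global parameter in any other way.

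\begin{table}[ht]
\caption{The Bayesian lasso with the hyperpriors of \cite{bppd} and one signal of size $A$.}\label{tab}
\begin{center}
\begin{tabular}{ll}\toprule
Signal & $\norm{\theta-\theta_0}_2^2$ under the posterior\\ \midrule
$\limsup A/n^{1/6}<3/\sqrt2$ & of exact order $n^{1/2}$\\
$A/n^{1/6}\to a>3/\sqrt2$ & $\{t+o(1)\}\,n^{2/3}$, where $t>1$ solves $t^3+2=a\sqrt{2t}$\\
$n^{1/6}\ll A\ll n$ & $\{1+o(1)\}\,(2n^3A^2)^{1/5}$\\
$\liminf A/n>0$ & at least of order $n$\\ \bottomrule
\end{tabular}
\end{center}
\end{table}

\section{Preliminaries}

We observe $y=\theta_0+z$ with $z\sim \mathrm N_n(0,\mathrm I_n)$, and $\theta_0$ may change with $n$. The set of vectors in $\bbR^n$ with at most $q$ non-zero entries is $l_0[q;n]$. For $q=o(n)$, the minimax squared error over this set is of order $q\log(n/q)$ \cite{djhs}. We write $\norm{x}_\beta^\beta=\sum_j|x_j|^\beta$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

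A global-local (GL) prior is given by
\begin{equation}\label{eq:gl}
\theta_j\mid\psi,\tau\sim\mathrm N(0,\tau\psi_j),\qquad \psi_j\stackrel{\mathrm{i.i.d.}}{\sim}g,\qquad \tau\sim f .
\end{equation}
Here $g$ is a distribution on $(0,\infty)$, $f$ is a density on $(0,\infty)$, and neither depends on $n$. If $g$ has a finite mean, we rescale $\tau$ so that $\bbE\psi=1$. The Bayesian lasso is the case $g=\mathrm{Exp}(1)$. The tail of $g$ is described by
\[
H(s)=-\log\bbP(\psi>s).
\]

The class $\cF$ of \cite{bppd} consists of the bounded densities that are bounded away from zero on $(0,1)$. We use the larger class $\cF^*$ of densities satisfying
\[
f(\tau)\asymp\tau^{\alpha-1}e^{-d/\tau}\quad\text{for all small }\tau,
\]
where either $d=0$ and $\alpha>0$, or $d>0$ and $\alpha\in\bbR$. It contains the gamma priors, the half-Cauchy prior on $\sqrt\tau$, and the inverse-gamma priors, which correspond to the choice in \cite{pc}.

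The hierarchical posterior is $\Pi(\cdot\mid y)$. The posterior for a given $\tau\ge0$ is $\Pi_\tau(\cdot\mid y)$; for $\tau=0$ it is the point mass at the origin. Let $\ell(\tau)$ be the marginal log-likelihood of $\tau$. It is continuous on $[0,\infty)$ and tends to $-\infty$ as $\tau\to\infty$. We let $\hat\tau$ be a measurable maximizer and call $\Pi_{\hat\tau}(\cdot\mid y)$ the empirical Bayes posterior.

\section{Concentration properties of global-local posteriors}\label{sec:main}

\subsection{Motivation}

When $\tau$ is small and $g$ has light tails, an observation of ordinary size barely updates its prior. The null coordinates therefore contribute about $n\tau$ to $\norm{\theta-\theta_0}_2^2$. On the other hand, they penalize $\tau$ in the log-likelihood only by about $n\tau^2/4$. The data cannot rule out $\tau\asymp n^{-1/2}$, and this already gives a squared radius of order $\sqrt n$. A large signal makes matters worse, because a light-tailed prior can explain it only by increasing $\tau$.

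Our proofs make this description precise by studying $\ell$ directly, rather than through the prior mass of balls as in \cite{bppd}. They are given in Section \ref{sec:proofs}.

\subsection{Posterior lower bounds for exponential tails}

We use one condition at infinity and one at the origin:
\begin{align}
&\liminf_{s\to\infty}H(s)/s>0,\tag{E}\\
&\inf_{\tau\ge1}\ \frac{\bbE\{\tau\psi(1+\tau\psi)^{-3/2}\}}{\bbE\{(1+\tau\psi)^{-1/2}\}}>0.\tag{O}
\end{align}
Condition (E) says that the tail of $g$ is exponential or lighter, and asks for no regularity. The ratio in (O) is the posterior variance of $\theta_j$ given $\tau$ and $y_j=0$.

\begin{theorem}\label{thm:floor}
Assume that $g$ satisfies \textup{(E)}, and let $\epsilon_n\downarrow0$.
\begin{enumerate}
\item[(i)] If \textup{(O)} holds and $f\in\cF^*$, then
\[
\sup_{\theta_0\in\bbR^n}\bbE_{\theta_0}\Pi\big(\norm{\theta-\theta_0}_2<\epsilon_nn^{1/4}\mid y\big)\to0 .
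\]
\item[(ii)] If \textup{(O)} holds, then
\[
\sup_{\theta_0\in\bbR^n}\bbE_{\theta_0}\Pi_{\hat\tau}\big(\norm{\theta-\theta_0}_2<\epsilon_n\min\{\norm{\theta_0}_2,n^{1/4}\}\mid y\big)\to0 .
\]
\item[(iii)] If \textup{(O)} fails and $f$ is a half-Cauchy density, then there are $\theta_0\in l_0[1;n]$ with $\norm{\theta_0}_2\ge n$ such that $\bbE_{\theta_0}\Pi(\norm{\theta-\theta_0}_2>M_n\mid y)\to0$ for every $M_n\to\infty$.
\end{enumerate}
\end{theorem}

The half-Cauchy densities belong to $\cF$. Hence, for $g$ with an exponential tail, the conclusion of \cite[Theorem 3.7]{bppd} holds for all $f\in\cF$ if and only if (O) holds. Under (O), part (ii) extends that conclusion to empirical Bayes, for any number of signals with $\norm{\theta_0}_2^2/\log n\to\infty$. Corollary \ref{cor}(i) shows that $n^{1/4}$ cannot be improved.

\begin{remark}\rm
Condition (O) is mild. It holds if $\bbE\psi^{-1/2}<\infty$, that is, if $\theta_j$ has a bounded prior density given $\tau$, since the ratio then tends to one by dominated convergence. It also holds if $\bbP(\psi\le Ks)\ge2\bbP(\psi\le s)$ for some $K$ and all small $s$. Indeed, for large $\tau$ the contribution of $\{\tau\psi\le1\}$ to the denominator is then at most $\sqrt{1+K}$ times that of $\{\tau\psi>1\}$, and the latter is at most twice the numerator. This covers every gamma distribution. Condition (O) fails for $\bbP(\psi\le s)=1/\log(e/s)$, $0<s\le1$, where the ratio is $O(1/\log\tau)$. Such a prior behaves like a point mass mixture when $\tau$ is very large.
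\end{remark}

\subsection{The exact posterior radius in normal means}

We now assume a regular exponential or stretched exponential tail:
\begin{equation}
H(s)/s^\gamma\to\kappa\in(0,\infty)\quad\text{as }s\to\infty,\qquad\text{for some }0<\gamma\le1.\tag{W}
\end{equation}
The Bayesian lasso has $\gamma=\kappa=1$, and gamma and inverse Gaussian local variances have $\gamma=1$. Put $\beta=2\gamma/(1+\gamma)$ and
\[
\rho_\tau(x)=\min_{s\ge0}\Big\{\frac{x^2}{2(1+s)}+\kappa\Big(\frac s\tau\Big)^\gamma\Big\}\quad(\tau>0),\qquad\rho_0(x)=\frac{x^2}2 .
\]
For $\gamma=1$, this is Huber's loss with threshold $\sqrt{2\kappa/\tau}$. Define the deterministic functions
\begin{equation}\label{eq:Psi}
V(\tau)=\frac1{1+\tau}\sum_{j=1}^n\rho_\tau(\theta_{0j}),\qquad \Psi(\tau)=\frac{n\tau^2}4+V(\tau)+\frac d\tau .
\end{equation}
The last term is omitted when $d=0$, and we set $d=0$ for empirical Bayes. Let $\tau_n$ be a minimizer of $\Psi$ over $[0,\infty)$.

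We treat the two procedures together. Let $Q$ be the joint law of $(y,\tau,\theta)$ obtained as follows. First $y\sim\mathrm N_n(\theta_0,\mathrm I_n)$. Then $\tau$ is either drawn from its posterior under some $f\in\cF^*$, or set equal to $\hat\tau$. Finally $\theta\sim\Pi_\tau(\cdot\mid y)$. Thus $Q$-probabilities are expected posterior probabilities. We write $O_Q$ and $o_Q$ for stochastic orders, and $X\simeq Y$ for $X=\{1+o_Q(1)\}Y$.

\begin{theorem}\label{thm:exact}
Assume \textup{(W)}.
\begin{enumerate}
\item[(i)] If $\norm{\theta_0}_\beta^\beta=o(n)$, then $\tau=o_Q(1)$ and
\begin{equation}\label{eq:radius}
\norm{\theta-\theta_0}_2^2\simeq n\tau+2V(\tau).
\end{equation}
Moreover, $\tau$ nearly minimizes $\Psi$: for every $\epsilon>0$,
\begin{equation}\label{eq:nearmin}
\Psi(\tau)-\Psi(\tau_n)\le\epsilon n(\tau^2+\tau_n^2)+O_Q(1).
\end{equation}
\item[(ii)] If $\liminf\norm{\theta_0}_\beta^\beta/n>0$ and \textup{(O)} holds, then $Q(\norm{\theta-\theta_0}_2^2\le cn)\to0$ for some $c>0$.
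\end{enumerate}
\end{theorem}

No sparsity is assumed. In case (ii) the rate is no better than under a flat prior. To solve the minimization in case (i), define
\[
p=\frac{2\gamma}{2+\gamma},\qquad\lambda=(2\kappa\gamma)^{2/(2+\gamma)},\qquad a_c^2=\frac{\lambda}{p^{1+p}(1-p)^{1-p}},\qquad c_\gamma=\min_{s>0}\Big\{\frac1{2s}+\kappa s^\gamma\Big\}.
\]
For $a>a_c$, let $t(a)=(\lambda s^p)^{1/2}$, where $s$ is the larger root of $\lambda s^{p-1}(1+s)^2=a^2$.

\begin{corollary}\label{cor}
Assume \textup{(W)}. Let $1\le q=o(n)$, $\nu=(q/n)^{1/(2+\gamma)}$ and $A_n=\nu^{-\gamma/2}$, and write $R=\norm{\theta-\theta_0}_2$. In \textup{(i)--(iii)}, assume $d=0$. In \textup{(i)} and \textup{(ii)}, let $\theta_0$ have $q$ entries of absolute value $a_nA_n$ and all other entries zero.
\begin{enumerate}
\item[(i)] Let $\limsup a_n<a_c$. If $\norm{\theta_0}_2^2=O(\sqrt n)$, then $R^2=O_Q(\sqrt n)$. If $\norm{\theta_0}_2^2/\sqrt n\to\infty$, then $R^2\simeq2\norm{\theta_0}_2^2$.
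\item[(ii)] If $a_n\to a\in(a_c,\infty)$, then $R^2\simeq t(a)\,n\nu$.
\item[(iii)] If $\theta_0\in l_0[q;n]$ and $qA_n^\beta\ll\norm{\theta_0}_\beta^\beta\ll n$, then $R^2\simeq n\big(\beta c_\gamma\norm{\theta_0}_\beta^\beta/n\big)^{2/(4+\beta)}$.
\item[(iv)] If $d>0$ and $\norm{\theta_0}_\beta^\beta=o(n^{(2-\beta)/6})$, then $R^2\simeq(2d)^{1/3}n^{2/3}$.
\end{enumerate}
\end{corollary}

Below the threshold $a_c$, the squared radius is $O_Q(\sqrt n+n\nu^2)$, which is of smaller order than $n\nu$. The radius thus changes its order of magnitude at $a_c$. For the Bayesian lasso,
\[
A_n=(n/q)^{1/6},\qquad a_c=3/\sqrt2,\qquad n\nu=n^{2/3}q^{1/3},
\]
and (iii) reads $R^2\simeq(2n^3\norm{\theta_0}_1^2)^{1/5}$. Together with Theorems \ref{thm:floor}(i) and \ref{thm:exact}(ii), this gives Table \ref{tab}. Part (iv) shows that an inverse-gamma hyperprior gives a radius of order $n^{1/3}$ even at $\theta_0=0$.

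We note two limitations. If $\Psi$ has separated minima of nearly equal height, as it does at $a=a_c$, then \eqref{eq:nearmin} does not decide between them. For tails lighter than exponential, we prove only the lower bounds of Theorems \ref{thm:floor} and \ref{thm:any}.

\subsection{Arbitrary choices of the global parameter}

One might try a hyperprior that depends on $n$, cross-validation, or a value of $\tau$ supplied by an oracle. Each of these gives a mixture of the posteriors $\Pi_\tau$. The next theorem covers them all, and its lower bound needs no assumption on the tail of $g$.

\begin{theorem}\label{thm:any}
Let $1\le q=o(n)$ and $r_n^2=\inf_{s>0}\{n/s+qH(s)\}$.
\begin{enumerate}
\item[(i)] If \textup{(O)} holds, there are $c>0$ and $\theta_0\in l_0[q;n]$ such that
\[
\bbE_{\theta_0}\sup_{\tau\ge0}\Pi_\tau\big(\norm{\theta-\theta_0}_2\le cr_n\mid y\big)\to0 .
\]
\item[(ii)] Suppose that $\bbE\psi<\infty$ and $H(t)/t\le CH(s)/s<\infty$ for all $t\ge s\ge s_0$. Then there is a deterministic $\tau=\tau(n,q)$ such that, for large $n$,
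\[
\sup_{\theta_0\in l_0[q;n]}\bbE_{\theta_0}\int\norm{\theta-\theta_0}_2^2\,\Pi_\tau(d\theta\mid y)\le Cr_n^2 .
\]
\end{enumerate}
\end{theorem}

Under (W), $r_n^2\asymp q(n/q)^{\beta/2}$, so no tuning removes the polynomial gap. Log-normal local variances give $r_n^2\asymp q\log^2(n/q)$. Polynomial tails give $r_n^2\asymp q\log(n/q)$, in agreement with \cite{gc,song}.

\section{Proofs of the results in Section \ref{sec:main}}\label{sec:proofs}

We begin with a single coordinate. Put $w=1/(1+\tau\psi)$ and $b=1-w$, and let
\[
m_\tau(y)=\bbE\big(w^{1/2}e^{-wy^2/2}\big),\qquad k_\tau(y)=-\log m_\tau(y)\ge0 .
\]
We normalize the log-likelihood as $\ell(\tau)=-\sum_jk_\tau(y_j)$. Write $\av{\cdot}_{\tau,y}$, or just $\av\cdot$, for the posterior expectation given $\tau$ and $y$. Under it, $\psi$ has density $w^{1/2}e^{-wy^2/2}/m_\tau(y)$ with respect to $g$, and $\theta\mid\psi\sim\mathrm N(by,b)$. The likelihood ratio is monotone, so $\psi$ and $b$ are stochastically increasing in $|y|$.

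The function $k_\tau$ is increasing and concave in $y^2$, with slope at most $1/2$. If $\bbE\psi=1$, Jensen's inequality gives $k_\tau(0)\le\tau/2$. The form of the posterior density shows that
\begin{equation}\label{eq:tilt}
\av{1(\psi>s)}\le e^{k_\tau(y)-H(s)},\qquad\av{e^{wy^2/2}}\le e^{k_\tau(y)}.
\end{equation}
The second bound gives $\av{wy^2}\le2k_\tau(y)$ and $\av{w^2y^4}\le C\{1+k_\tau(y)\}^2$. If $y=x+z$, then $by-x=z-wy$, and so
\begin{equation}\label{eq:loss}
\av{(\theta-x)^2}\le1+2z^2+2\av{w^2y^2},\qquad\av{w^2y^2}\le\min\Big\{2k_\tau(y),\ \frac{C\{1+k_\tau(y)\}^2}{y^2}\Big\}.
\end{equation}
We also use the score
\[
S_\tau(y)=-2\,\partial_\tau k_\tau(y)=\tau^{-1}\av{b(wy^2-1)},\qquad 2\ell'(\tau)=\sum_jS_\tau(y_j).
\]

Below, $x_j=\theta_{0j}$ and $Z\sim\mathrm N(0,1)$. Since $|y_j|$ is stochastically larger than $|Z|$, the quantile transformation gives independent variables $\zeta_j\le|y_j|$, each distributed as $|Z|$. Finally,
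\[
T=T_\tau=\tau^{-\gamma/2},
\]
where $\gamma=1$ if only (E) is assumed. Note that $\tau T^2\le1$ for $\tau\le1$. The next four lemmas are proved in the Appendix. The first extends the observation of \cite{csv} on the spread of the Laplace posterior.

\begin{lemma}\label{lem:spread}
Under \textup{(O)}, there is $c>0$ such that, for all $n$, $y$, $\theta_0$ and $\tau>0$,
\[
\Pi_\tau\big(\norm{\theta-\theta_0}_2^2\le cn\min(\tau,1)\mid y\big)\le e^{-cn}.
\]
\end{lemma}

\begin{lemma}\label{lem:small}
Assume \textup{(E)} or \textup{(W)}. There are $\delta_0>0$ and a polynomial $P$ of degree at most four, with $\bbE P(Z)=-1/4$, such that uniformly in $0\le\tau\le1$ and $|y|\le\delta_0T$,
\begin{gather*}
-k_\tau(y)=-\tfrac12y^2+\tfrac12\tau(y^2-1)+\tau^2P(y)+O\{\tau^3(1+y^6)\},\\
S_\tau(y)=y^2-1+O\{\tau(1+y^4)\},\qquad\av b=\tau+O\{\tau^2(1+y^2)\},\qquad\av{b^4}=O(\tau^4).
\end{gather*}
\end{lemma}

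\begin{lemma}\label{lem:rho}
Assume \textup{(W)}.
\begin{enumerate}
\item[(a)] $\rho_\tau(x)$ is non-increasing in $\tau$, and increasing and concave in $x^2$. It equals $x^2/2$ when $x^2\le2\kappa T^2$. The function $\sqrt{2\rho_\tau}$ is $1$-Lipschitz, and $\rho_{u\tau}(u^{-\gamma/2}x)=u^{-\gamma}\rho_\tau(x)$ for $u>0$.
\item[(b)] $0\le c_\gamma(x^2/\tau)^{\beta/2}-\rho_\tau(x)\le\kappa T^2$.
\item[(c)] For each $\delta>0$ there is $K\ge2$ such that, on $|x|\ge\delta T$, we have $\rho_\tau(x)\asymp T^{2-\beta}|x|^\beta$ and $\rho_{K\tau}(x)\le\rho_\tau(x)/2$.
\item[(d)] For each $\eta>0$ there is $C_\eta$ such that, for all $x,z\in\bbR$ and $0\le\tau\le1$,
\[
|k_\tau(x+z)-\rho_\tau(x)|\le\eta\rho_\tau(x)+C_\eta(1+z^2).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:score}
Assume \textup{(E)} or \textup{(W)}. For every small $\delta>0$ there are $c,C,\tau_0>0$ with the following properties.
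\begin{enumerate}
\item[(a)] If $0<\tau\le\tau_0$ and $|y|>\delta T$, then $S_\tau(y)\ge cT^2$. Under \textup{(W)}, also $S_\tau(y)\ge cT^{2-\beta}|y|^\beta$.
\item[(b)] For every $\theta_0$ and $M>0$, with probability at least $1-2/M^2-C/n$,
\begin{equation}\label{eq:score}
2\ell'(\tau)\ge-M\sqrt n-Cn\tau+\frac12\sum_{j:|y_j|>\delta T_\tau}S_\tau(y_j)\qquad\text{for all }0<\tau\le\tau_0 .
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:floor}}

\textbf{Part (i).} On the event \eqref{eq:score}, $\ell'\ge-(M+C)\sqrt n$ on $(0,2n^{-1/2}]$. Hence, for $\epsilon\le1$ and large $n$,
\begin{equation}\label{eq:taufloor}
\Pi(\tau\le\epsilon n^{-1/2}\mid y)\le e^{2(M+C)}\,\frac{\int_0^{\epsilon/\sqrt n}f}{\int_{1/\sqrt n}^{2/\sqrt n}f}\le Ce^{2M}\epsilon^{\alpha'},
\end{equation}
where $\alpha'=\alpha$ if $d=0$ and $\alpha'=1$ if $d>0$. This bound is uniform in $\theta_0$, does not use (O), and holds under (W) as well. Take $\epsilon=\epsilon_n$. For $\tau>\epsilon_nn^{-1/2}$ and large $n$, we have $cn\min(\tau,1)\ge\epsilon_n^2\sqrt n$, so Lemma \ref{lem:spread} applies. Let $n\to\infty$ and then $M\to\infty$.

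\medskip\noindent\textbf{Part (ii).} We may assume $\theta_0\ne0$ and $\epsilon_n<1/2$. Let $r=\epsilon_n\min\{\norm{\theta_0}_2,n^{1/4}\}$, and work on the event \eqref{eq:score} with $\delta\le\delta_0$. If $\hat\tau=0$, the ball of radius $r$ has no mass. If $cn\min(\hat\tau,1)\ge r^2$, its mass is at most $e^{-cn}$ by Lemma \ref{lem:spread}.

In the remaining case, for large $n$, we have $0<\hat\tau\le Cr^2/n\le C\epsilon_n^2n^{-1/2}$ and $\ell'(\hat\tau)=0$. A coordinate with $|y_j|>\delta T_{\hat\tau}$ would add at least $c/\hat\tau\ge c\sqrt n/\epsilon_n^2$ to the right side of \eqref{eq:score} and make it positive. So there is no such coordinate. Lemma \ref{lem:small} now gives
\[
\sum_j\av{\theta_j^2}=\sum_j\av{b_j+b_j^2y_j^2}\le Cn\hat\tau\le C\epsilon_n^2\norm{\theta_0}_2^2 .
\]
On the ball, $\norm\theta_2\ge\norm{\theta_0}_2/2$. By Markov's inequality its mass is at most $C\epsilon_n^2$. Again let $n\to\infty$ and then $M\to\infty$.

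\medskip\noindent\textbf{Part (iii).} The ratio in (O) is $\av b_{\tau,0}$, which is positive and continuous in $\tau>0$. So there are $\sigma_i\to\infty$ with $\av b_{\sigma_i,0}\to0$. Multiplying $\tau$ by $u$ changes $b$ and $w$ by factors between $\min(u,1/u)$ and $\max(u,1/u)$. Thus $\av b_{u\sigma_i,0}\to0$ locally uniformly in $u\in(0,\infty)$.

Fix $n$ and $z$, take $\theta_0=(\sqrt{\sigma_i},0,\ldots,0)$, and let $i\to\infty$. Constants may now depend on $n$ and $z$. Write $\tau=u\sigma_i$ and $X=wy_1^2$. Since $\psi$ has all moments,
\[
|y_1|m_\tau(y_1)=\bbE\big(X^{1/2}e^{-X/2}\big)\le C\min\{1,\bbE X^{-n-2}\}\le C\min\Big\{1,\Big(\frac{1+\tau}{\sigma_i}\Big)^{n+2}\Big\}.
\]
For $u$ in a compact subset of $(0,\infty)$, the left side is bounded away from zero, because $X\to1/(u\psi)$. For $j\ge2$ we have $m_\tau(y_j)\asymp m_\tau(0)$. The ratio $m_\tau(0)/m_{\sigma_i}(0)$ is at most $C\max\{1,\sigma_i/(1+\tau)\}^{1/2}$, and it is at least $2^{-1/2}$ for $1\le u\le2$.

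It follows that the rescaled likelihood $|y_1|e^{\ell(\tau)}/m_{\sigma_i}(0)^{n-1}$ is at most $C\min\{1,(1+\tau)^2/\sigma_i^2\}$, and at least $c$ for $1\le u\le2$. As $f(\tau)\asymp(1+\tau)^{-2}$, the posterior density of $u$ is at most $C\min(1,u^{-2})$. So $u$ is tight in $(0,\infty)$.

For $u$ in a compact set and $j\ge2$,
\[
\av{\theta_j^2}\le(1+z_j^2)e^{z_j^2/2}\av b_{\tau,0}\to0 .
\]
For the first coordinate, $\av{X^2}=\bbE(X^{5/2}e^{-X/2})/\bbE(X^{1/2}e^{-X/2})\le C$, so $\av{w^2y_1^2}\to0$. By \eqref{eq:loss} and Markov's inequality,
\[
\limsup_i\Pi(\norm{\theta-\theta_0}_2>M\mid y)\le(1+2z_1^2)/M^2 .
\]
Integrate over $z$ using Fatou's lemma. We can then choose $i=i(n)$ with $\sigma_i\ge n^2$ such that the expected posterior probability is at most $4/M^2$ for each $M=1,\ldots,n$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

Put $\Delta(\tau)=\Psi(\tau)-\Psi(\tau_n)\ge0$ and $\tilde\ell(\tau)=\ell(\tau)-d/\tau$. The central step compares increments of $\tilde\ell$ with those of $-\Psi$. It holds for every $\theta_0$, because the approximation error is bounded by the decrease of $V$ under a further increase of $\tau$, and that decrease is limited by the minimality of $\tau_n$.

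\begin{lemma}\label{lem:compare}
Assume \textup{(W)}. For each $\eta>0$ there are $\tau_*,M>0$ such that, for large $n$ and every $\theta_0$, with probability at least $1-\eta$,
\[
\big|\tilde\ell(\tau)-\tilde\ell(\sigma)+\Psi(\tau)-\Psi(\sigma)\big|\le\eta\{\Delta(\sigma)+\Delta(\tau)+n\tau^2\}+M
\]
for all $0\le\sigma<\tau\le\tau_*$. If $d>0$, the value $\sigma=0$ is excluded.
\end{lemma}

\begin{proof}
It suffices to obtain $C\eta$ in place of $\eta$ on the right, for small $\eta$. In this proof $C$ does not depend on $\eta$, while $C'$ may. Take $\delta=\sqrt\eta$, take $K$ from Lemma \ref{lem:rho}(c), and put $\eta'=\eta/K^2$ and $N=4+24/\gamma$. We choose $\tau_*$ last, as small as needed.

For large $M_0$ and large $n$, the following hold together with probability at least $1-\eta$:
\begin{gather}
\Big|\sum_j(z_j^2-1)\Big|\le M_0\sqrt n,\qquad\Big|\sum_jP(z_j)+\frac n4\Big|\le\eta n,\qquad\sum_j|z_j|^N\le Cn,\label{eq:good1}\\
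\Big|\sum_{|x_j|\le u}x_jz_j\Big|\le\eta\sum_{|x_j|\le u}x_j^2+M_0\qquad\text{for all }u>0 .\label{eq:good2}
\end{gather}
Here \eqref{eq:good1} follows from Chebyshev's inequality. For \eqref{eq:good2}, order the coordinates by $|x_j|$ and apply the maximal inequality to the martingales $\exp(\pm2\eta\sum x_jz_j-2\eta^2\sum x_j^2)$. The failure probability is at most $2e^{-2\eta M_0}$.

Let $T=T_\tau$ and $v_j(t)=\rho_t(x_j)/(1+t)$. Each $v_j$ is non-increasing, and $V=\sum v_j$. Define $e_j$ by
\begin{align*}
k_\sigma(y_j)-k_\tau(y_j)={}&v_j(\sigma)-v_j(\tau)+\tfrac12(\tau-\sigma)(z_j^2-1)+(\tau^2-\sigma^2)P(z_j)\\
&+(\tau-\sigma)x_jz_j1(|x_j|\le\delta T)+e_j .
\end{align*}
We bound $e_j$ in three cases, dropping the index $j$.

\emph{Case 1: $|x|\le\delta T$ and $|z|\le\delta T$.} Lemma \ref{lem:small} applies at both $\sigma$ and $\tau$. By Lemma \ref{lem:rho}(a), $v(\sigma)-v(\tau)=(\tau-\sigma)x^2/2+O(\tau^2x^2)$. Also $|P(x+z)-P(z)|\le C\{|x|(1+|z|^3)+x^4\}$. Therefore
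\[
|e|\le C\big\{\tau^2x^2+\tau^2|x|(1+|z|^3)+\tau^2x^4+\tau^3(1+x^6+z^6)\big\}.
\]
Now $\tau x^2\le\eta$ and $\tau^2|x|(1+|z|^3)\le\tau^{3/2}x^2+\tau^{5/2}(1+z^6)$. Further, $v(\tau)-v(2\tau)\ge\tau x^2/12$. For $\tau_*\le\eta^2$ we obtain
\[
|e|\le C\eta\{v(\tau)-v(2\tau)\}+C\tau^{5/2}(1+z^6).
\]

\emph{Case 2: $|x|>\delta T$.} Lemma \ref{lem:rho}(d), used with $\eta'$ at $\sigma$ and at $\tau$, gives
\[
|e|\le2(\eta'+\tau)\rho_\sigma(x)+C'(1+z^4).
\]
We have $1+z^4\le T+\tau^3(1+z^4)^{1+6/\gamma}$. For small $\tau_*$, $C'T\le\eta'\delta^2T^2/2\le\eta'\rho_\sigma(x)$. By Lemma \ref{lem:rho}(c), $v(K\tau)\le v(\sigma)/2$, so $\rho_\sigma(x)\le4\{v(\sigma)-v(K\tau)\}$. For $\tau_*\le\eta'$ this yields
\[
|e|\le20\eta'\{v(\sigma)-v(K\tau)\}+C'\tau^3(1+|z|^N).
\]

\emph{Case 3: $|x|\le\delta T<|z|$.} Every other term in the definition of $e$ is $O(1+z^4)$, and $1\le C'\tau^3|z|^{6/\gamma}$. Hence $|e|\le C'\tau^3(1+|z|^N)$.

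Sum over $j$ and use \eqref{eq:good1} and \eqref{eq:good2}, noting that $\tau\sum_{|x_j|\le\delta T}x_j^2\le12\{V(\tau)-V(2\tau)\}$. The terms in $d$ cancel, and the left side in the lemma is at most
\[
M_0(\sqrt n\,\tau+1)+\eta n\tau^2+C'n\tau^{5/2}+C\eta\{V(\tau)-V(2\tau)\}+20\eta K^{-2}\{V(\sigma)-V(K\tau)\}.
\]
For $s\le t$, the inequality $\Psi(t)\ge\Psi(\tau_n)$ gives
\[
V(s)-V(t)\le\Delta(s)+nt^2/4 .
\]
Apply this to the last two terms. Finally, $M_0\sqrt n\,\tau\le\eta n\tau^2+M_0^2/\eta$, and $C'\tau^{1/2}\le\eta$ for small $\tau_*$.
\end{proof}

We now prove part (i) of the theorem in four steps.

\medskip\noindent\textbf{Step 1: $\tau_n\to0$ and $\tau=o_Q(1)$.} By Lemma \ref{lem:rho}(b), $\Psi(t)/n\to t^2/4$ for each fixed $t>0$. Hence $n\tau_n^2/4\le\Psi(\tau_n)=o(n)$.

Fix $t\in(0,1)$. The quantity $\bbE k_\tau(Z)-1/2$ is the Kullback--Leibler divergence between $\mathrm N(0,1)$ and a distribution of variance $1+\tau$. It is positive and continuous for $\tau>0$. Also $k_\tau(y_j)\ge k_\tau(\zeta_j)\ge k_\tau(0)$, and $k_\tau(0)\to\infty$ as $\tau\to\infty$. The uniform law of large numbers on compact intervals thus gives $c\in(0,t/2)$ such that, with probability tending to one,
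\[
\sup_{\tau\ge t}\ell(\tau)\le-n(1/2+3c).
\]
We take $c$ so small that $f>0$ on $[c,2c]$.

For $\tau\in[c,2c]$, let $\varphi(u)=k_\tau(\sqrt u)-k_\tau(0)$. This function is increasing and concave with $\varphi(0)=0$. By Lemma \ref{lem:rho}, $\varphi(x^2)\le\min\{x^2/2,\,2\rho_\tau(x)+C\}\le C|x|^\beta$. Since $(x+z)^2\le(1+c)z^2+(1+1/c)x^2$, subadditivity gives
\[
k_\tau(x+z)\le c+(1+c)z^2/2+C|x|^\beta .
\]
So $\inf_{[c,2c]}\ell\ge-n(1/2+2c)$ with probability tending to one. On these two events, $\hat\tau<t$ and $\Pi(\tau\ge t\mid y)\le Ce^{-cn}$.

\medskip\noindent\textbf{Step 2: proof of \eqref{eq:nearmin}.} Let $0<\epsilon<1$ and $\eta\le\epsilon/12$, and put $u=\sqrt n\,\tau$ and $u_n=\sqrt n\,\tau_n$. On the event of Lemma \ref{lem:compare}, for large $n$ and all $\tau\le\tau_*$,
\begin{equation}\label{eq:quad}
|\tilde\ell(\tau)-\tilde\ell(\tau_n)+\Delta(\tau)|\le\eta\{\Delta(\tau)+u^2+u_n^2\}+M .
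\end{equation}
By Step 1 we may disregard $\tau>\tau_*$. For empirical Bayes, \eqref{eq:nearmin} follows from $\ell(\hat\tau)\ge\ell(\tau_n)$, since $\eta$ is arbitrarily small.

In the hierarchical case, take $\tau_*$ within the range in the definition of $\cF^*$. On $\{\tau\le\tau_*\}$, the posterior density of $u$ is then proportional, up to a factor bounded above and below, to
\[
\pi(u)=u^{\alpha-1}\exp\{\tilde\ell(\tau)-\tilde\ell(\tau_n)\}.
\]
Since $\Psi(\tau)-n\tau^2/4$ is non-increasing, $\Delta\le(u^2-u_n^2)/4\le u_n+1$ for $u\in[u_n+1,u_n+2]$. By \eqref{eq:quad}, the integral of $\pi$ over this interval is at least $c\exp(-3\eta u_n^2)$.

On the set where $\Delta>\epsilon(u^2+u_n^2)+M_1$, \eqref{eq:quad} gives
\[
\pi(u)\le Cu^{\alpha-1}e^{-3\Delta/4}\le Ce^{-M_1/2-\epsilon u_n^2/2}\cdot u^{\alpha-1}e^{-\Delta/4-\epsilon u^2/2}.
\]
The last factor has an integral bounded in $n$. This is clear if $\alpha>0$. If $d>0$, it follows from $\Delta(\tau)\ge\Psi(\tau)-\Psi(2\tau)\ge d/(2u)-1$ for $u\le1$. The set therefore has posterior probability at most $Ce^{-M_1/2}$, where $C$ depends on $\epsilon$ and $\eta$ but not on $n$ or $M_1$. Letting $M_1\to\infty$ and then $\eta\to0$ proves \eqref{eq:nearmin}.

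\medskip\noindent\textbf{Step 3: the large observations.} If $\tau=0$, then \eqref{eq:radius} is an identity, so assume $\tau>0$. Fix a small $\delta>0$, take $K$ from Lemma \ref{lem:rho}(c), and put
\[
W=\sum_{|y_j|>\delta T_\tau}\rho_\tau(y_j).
\]
We claim that $W=o_Q(n\tau)$. For small $\tau$ and $|y_j|>\delta T_\tau$, Lemma \ref{lem:rho}(c,d) gives $k_\tau(y_j)-k_{K\tau}(y_j)\ge\rho_\tau(y_j)/4$. Such a coordinate appears in the sum in \eqref{eq:score} throughout $[\tau,K\tau]$, and all terms of that sum are positive. Integrating \eqref{eq:score} over this interval gives
\[
W\le8\{\ell(K\tau)-\ell(\tau)\}+O_Q(\sqrt n\,\tau+n\tau^2).
\]
For empirical Bayes the first term is non-positive, and the claim follows.

In the hierarchical case, $f(\tau)\le Cf(K\tau)$ for $\tau$ below some $t>0$. A change of variables then gives
\[
\Pi\{\tau\le t,\ \ell(K\tau)-\ell(\tau)>M\mid y\}\le Ce^{-M}\,\frac{\int e^{\ell(K\tau)}f(K\tau)\,d\tau}{\int e^{\ell(\tau)}f(\tau)\,d\tau}\le Ce^{-M}.
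\]
So the first term is bounded above in probability. By \eqref{eq:taufloor}, $n\tau\to\infty$ in probability, and the claim again follows.

\medskip\noindent\textbf{Step 4: proof of \eqref{eq:radius}.} Let $J=\{j:|y_j|\le\delta T,\ |z_j|\le\delta T\}$. We may assume $\delta T\ge1$. If $|z_j|\le\delta T<|y_j|$, then $1+z_j^2\le4\rho_\tau(y_j)$. If $|z_j|>\delta T$, then $1+z_j^2\le C\tau^2|z_j|^{2+4/\gamma}$, and either $|y_j|>\delta T$ or $\rho_\tau(y_j)\le z_j^2$. Thus
\[
\sum_{j\notin J}\{1+z_j^2+\rho_\tau(y_j)\}\le5W+O_Q(n\tau^2)=o_Q(n\tau).
\]
By \eqref{eq:loss}, Lemma \ref{lem:rho}(a,d) and Markov's inequality, each of
\[
n-|J|,\qquad\sum_{j\notin J}\rho_\tau(x_j),\qquad\sum_{j\notin J}(\theta_j-x_j)^2
\]
is $o_Q(n\tau)$. For $j\in J$ we have $|x_j|\le2\delta T$, so $2\rho_\tau(x_j)=x_j^2$. With $X=\sum_{j\in J}x_j^2$, it follows that $n\tau+X\simeq n\tau+2V(\tau)$.

It remains to evaluate
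\[
\sum_{j\in J}(\theta_j-x_j)^2=\sum_{j\in J}\theta_j^2-2\sum_{j\in J}x_j\theta_j+X .
\]
Given $(y,\tau)$, the $\theta_j$ are independent. For $j\in J$, Lemma \ref{lem:small} gives
\[
\av{\theta_j^2}=\tau\{1+O(\tau+\delta^2)\},\qquad\av{\theta_j^4}\le C\tau^2,\qquad|\av{\theta_j}|\le C\tau|y_j|,
\]
with constants that do not depend on $\delta$. By Chebyshev's inequality, $\sum_J\theta_j^2=n\tau\{1+O(\delta^2)+o_Q(1)\}$. By the Cauchy--Schwarz inequality, on $\{\norm z_2^2\le2n\}$ the conditional second moment of $\sum_Jx_j\theta_j$ is at most
\[
C\tau^2X(X+n)+C\tau X\le C(\tau+1/n)(n\tau+X)^2 .
\]
So the cross term is $o_Q(n\tau+X)$. Since $\delta$ is arbitrarily small, \eqref{eq:radius} follows.

\medskip\noindent\textbf{Part (ii).} For $L\ge1$, let $h_L(y)=\min\{y^2,L^{2-\beta}|y|^\beta\}$. This is a Lipschitz function. Given $\eta\in(0,1)$ and $L$, Lemmas \ref{lem:small} and \ref{lem:score}(a), used with a small $\delta$, provide $t>0$ such that
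\begin{equation}\label{eq:dense}
S_\tau(y)\ge(1-\eta)h_L(y)-1-\eta\qquad\text{for all }y\in\bbR,\ 0<\tau\le t .
\end{equation}
The even function $x\mapsto\bbE h_1(x+Z)-\bbE h_1(Z)$ is smooth, and strictly increasing in $|x|$. Its second derivative at zero is $\mathrm{cov}\{h_1(Z),Z^2\}>0$, and it is asymptotic to $|x|^\beta$ at infinity. So it is at least $ch_1(x)$.

For $0<\epsilon\le1$ we have $|x|^\beta\le\epsilon^\beta+\epsilon^{\beta-2}h_1(x)$. The hypothesis therefore gives $\sum_jh_1(x_j)\ge cn$. Since $h_L-h_1$ is non-decreasing in $|y|$,
\[
\sum_j\bbE h_L(y_j)\ge n\,\bbE h_L(Z)+c_1n,
\]
where $c_1>0$ does not depend on $L$. As $\bbE h_L(Z)\to1$ for $L\to\infty$, we can choose $L$ and $\eta$ with $(1-\eta)\{\bbE h_L(Z)+c_1\}>1+\eta$.

By \eqref{eq:dense} and Chebyshev's inequality, $\ell'\ge cn$ on $(0,t]$ with probability tending to one. We may take $t$ so small that $f>0$ on $(0,t]$. Then $\hat\tau\ge t$, and comparison with the interval $[2t/3,t]$ gives $\Pi(\tau\le t/3\mid y)\le Ce^{-cnt/3}$. Lemma \ref{lem:spread} completes the proof. \qed

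\subsection{Proof of Corollary \ref{cor}}

We have $qA_n^2=n\nu^2\to\infty$ and $qA_n^\beta=n\nu^{2+\beta/2}=o(n)$. So Theorem \ref{thm:exact}(i) applies in all four cases.

Parts (ii)--(iv) use the following observation. Suppose that $\omega_n\to0$, $n\omega_n^2\to\infty$, and $\Psi(t\omega_n)/(n\omega_n^2)\to G(t)$ for each $t>0$. Suppose also that $G$ is continuous, with a unique minimizer $t_0>0$ and $G(0+)>G(t_0)$. Since $\Psi(\tau)-n\tau^2/4$ is non-negative and non-increasing, the convergence is locally uniform. The same two properties control $t$ near $0$ and near $\infty$. Hence, outside any neighborhood of $t_0$ and for large $n$,
\[
\Delta(t\omega_n)\ge cn\omega_n^2(1+t^2).
\]
Thus $\tau_n/\omega_n\to t_0$, and \eqref{eq:nearmin} gives $\tau\simeq t_0\omega_n$. Then $V(\tau)=O_Q(n\omega_n^2)$, and \eqref{eq:radius} gives $R^2\simeq t_0n\omega_n$.

For (iv), take $\omega_n=n^{-1/3}$. By Lemma \ref{lem:rho}(b), $G(t)=t^2/4+d/t$, and $t_0=(2d)^{1/3}$.

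For (iii), take $\omega_n=(\beta c_\gamma\norm{\theta_0}_\beta^\beta/n)^{2/(4+\beta)}$. Then $\omega_n/\nu\to\infty$, so $q\omega_n^{-\gamma}=o(n\omega_n^2)$. By Lemma \ref{lem:rho}(b), $G(t)=t^2/4+t^{-\beta/2}/\beta$, and $t_0=1$.

For (ii), take $\omega_n=\nu$. The scaling in Lemma \ref{lem:rho}(a) gives $G(t)=t^2/4+\rho_t(a)$, with $G(0+)=a^2/2$. For fixed $s>0$, the function $t^2/4+\kappa(s/t)^\gamma$ has its unique minimum $\lambda s^p/(2p)$ at $t^2=\lambda s^p$. Hence
\begin{equation}\label{eq:profile}
\inf_{t>0}\Big\{\frac{t^2}4+\rho_t(a)\Big\}=\min_{s\ge0}\Big\{\frac{\lambda s^p}{2p}+\frac{a^2}{2(1+s)}\Big\}.
\end{equation}
This is less than $a^2/2$ exactly when $a^2>(\lambda/p)\min_{s>0}(1+s)s^{p-1}=a_c^2$. The derivative in $s$ has the sign of $\lambda s^{p-1}(1+s)^2-a^2$, which first decreases and then increases. So for $a>a_c$ the larger root is the unique minimizer, and $t_0=t(a)$.

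For (i), put $\Gamma_\tau(x)=x^2/2-\rho_\tau(x)$ and $\bar\tau=\norm{\theta_0}_2^2/n=a_n^2\nu^2$. By scaling,
\[
\Psi(\tau)=\Psi^\circ(\tau)-\frac{n\nu^2\,\Gamma_{\tau/\nu}(a_n)}{1+\tau},\qquad\Psi^\circ(\tau)=\frac{n\tau^2}4+\frac{n\bar\tau}{2(1+\tau)}.
\]
The subtracted term vanishes for $\tau\le c\nu$. By \eqref{eq:profile}, $\Gamma_t(a_c)\le t^2/4$ for all $t$. Since $\Gamma_t$ is convex in $x^2$ and vanishes at zero, the subtracted term is at most $(a_n/a_c)^2n\tau^2/4$ for all $\tau$.

The minimizer $\tau^\circ$ of $\Psi^\circ$ solves $\tau^\circ(1+\tau^\circ)^2=\bar\tau$. So $\tau^\circ=\{1+o(1)\}\bar\tau=o(\nu)$. Convexity gives $\Psi^\circ(\tau)-\Psi^\circ(\tau^\circ)\ge n(\tau-\tau^\circ)^2/4$. As $\limsup a_n<a_c$, we conclude that for large $n$,
\[
\Psi(\tau)-\Psi(\tau^\circ)\ge cn(\tau-\tau^\circ)^2\qquad\text{for all }\tau\ge0 .
\]
Thus $\tau_n=\tau^\circ$, and \eqref{eq:nearmin} gives $|\tau-\bar\tau|\le\epsilon\bar\tau+O_Q(n^{-1/2})$ for every $\epsilon>0$. In particular $\tau=o_Q(\nu)$, so $2V(\tau)\simeq\norm{\theta_0}_2^2$. Both claims now follow from \eqref{eq:radius}. \qed

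\subsection{Proof of Theorem \ref{thm:any}}

\textbf{Part (i).} We have $r_n^2\le Cn$. Also $r_n^2/q\to\infty$, because $H(s)\to\infty$ and $n/q\to\infty$. Put $\sigma=r_n^2/(2n)$ and $A^2=r_n^2/(4q)$. From $r_n^2\le n\sigma+qH(1/\sigma)$ we get $H(1/\sigma)\ge2A^2$. Let $\theta_0$ have $q$ entries equal to $A$ and the rest zero. Lemma \ref{lem:spread} handles all $\tau\ge\sigma$.

Let $\tau<\sigma$. With probability tending to one, at least $q/2$ of the signal coordinates have $|z_j|\le A/4$. For each of these, \eqref{eq:tilt} and $k_\tau(0)\le C$ give
\[
\av{1(\psi_j>1/\sigma)}\le C\exp(25A^2/32-2A^2)\le Ce^{-A^2}.
\]
If $\psi_j\le1/\sigma$, then $b_j\le1/2$ and $b_jy_j\le5A/8$. Hence $\Pi_\tau(\theta_j>3A/4\mid y)\le Ce^{-A^2/64}$. By Markov's inequality, outside a set of posterior probability at most $2Ce^{-A^2/64}$, at least $q/4$ signal coordinates have $\theta_j\le3A/4$. In that case $\norm{\theta-\theta_0}_2^2\ge qA^2/64=r_n^2/256$. These bounds are uniform in $\tau<\sigma$.

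\medskip\noindent\textbf{Part (ii).} Choose $s_n$ with $n/s_n+qH(s_n)\le2r_n^2$. Since $H$ is finite, $r_n^2=o(n)$, and so $s_n\to\infty$. Put $\tau=1/s_n$ and $B^2=H(s_n)$, and take $n$ so large that $\tau\le1\le B$.

For a null coordinate, Bayes' formula and $m_\tau(y)\ge e^{-y^2/2}m_\tau(0)$ give $\bbE\av{\theta^2}_{\tau,Z}\le\tau/m_\tau(0)\le2\tau$.

By Markov's inequality, $\bbP(s<\psi\le2e^{H(s)})\ge e^{-H(s)}/2$. Restricting the expectation in $m_\tau(y)$ to this event gives
\[
k_\tau(y)\le\frac{y^2}{2\tau s}+\frac32H(s)+C .
\]
For $|y|>B$, take $s=s_n|y|/B$. Then $H(s)\le CB|y|$, and so $k_\tau(y)\le CB|y|$. Now \eqref{eq:loss} gives $\av{w^2y^2}\le CB^2$, and this bound is trivial for $|y|\le B$. Each signal thus contributes at most $CB^2$ in expectation. The total is at most $2n\tau+CqB^2\le Cr_n^2$. \qed

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:spread}}

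We first find $c_1,c_2>0$ such that $\av{1\{b\ge c_1\min(\tau,1)\}}_{\tau,y}\ge c_2$. By stochastic monotonicity it suffices to take $y=0$. For $\tau\ge1$, this follows from (O) and $b\le1$. For $\tau\le1$, fix $s>0$ with $\bbP(\psi\ge s)>0$. On $\{\psi\ge s\}$ we have $b\ge\tau s/(1+s)$, and this event has posterior probability at least $\bbE\{(1+\psi)^{-1/2}1(\psi\ge s)\}$.

A normal variable of variance $b$ is at distance at least $\sqrt b$ from any given point with probability at least $\bbP(|Z|\ge1)$. So under $\Pi_\tau(\cdot\mid y)$ the events $\{(\theta_j-x_j)^2\ge c_1\min(\tau,1)\}$ are independent, with probabilities bounded away from zero. Hoeffding's inequality gives the result. \qed

\subsection*{Proof of Lemma \ref{lem:small}}

Let $F(s)=(1+s)^{-1/2}\exp[y^2s/\{2(1+s)\}]$ and $L=e^{y^2/2}m_\tau(y)=\bbE F(\tau\psi)$. Then $L\ge e^{-1/2}$. For $0\le s\le\tau\psi$ and $|y|\le\delta_0T$,
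\[
y^2s/(1+s)\le y^2s^\gamma\le\delta_0^2\psi^\gamma .
\]
Hence $|F^{(i)}(s)|\le C(1+y^2)^i\exp(\delta_0^2\psi^\gamma)$ for $0\le i\le3$. Choose $\delta_0\le1$ so small that $\bbE\{\psi^4\exp(\delta_0^2\psi^\gamma)\}<\infty$, and put $\varepsilon=\tau(1+y^2)\le2$. Taylor's theorem gives
\begin{gather*}
L=1+\tfrac12\tau(y^2-1)+\tfrac18\tau^2(y^4-6y^2+3)\,\bbE\psi^2+O(\varepsilon^3),\\
\partial_\tau L=\tfrac12(y^2-1)+O\{\varepsilon(1+y^2)\},\qquad\bbE\{bF(\tau\psi)\}=\tau\{1+O(\varepsilon)\},\qquad\bbE\{b^4F(\tau\psi)\}=O(\tau^4).
\end{gather*}
Take the logarithm of the first expression and divide the others by $L$. This gives the lemma with
\[
P(y)=\tfrac18\big\{(y^4-6y^2+3)\,\bbE\psi^2-(y^2-1)^2\big\},
\]
for which $\bbE P(Z)=-1/4$. \qed

\subsection*{Proof of Lemma \ref{lem:rho}}

(a) Monotonicity, concavity and scaling follow from the definition. Since $s/(1+s)\le s^\gamma$, the minimum is attained at $s=0$ when $x^2\le2\kappa T^2$. The function $\sqrt{2\rho_\tau(x)}$ is the minimum over $s$ of the $1$-Lipschitz functions $\{x^2/(1+s)+2\kappa T^2s^\gamma\}^{1/2}$.

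(b) A change of variables gives $\inf_{s>0}\{x^2/(2s)+\kappa(s/\tau)^\gamma\}=c_\gamma(x^2/\tau)^{\beta/2}$. For the two bounds, use $1+s\ge s$ and $s^\gamma\ge(1+s)^\gamma-1$.

(c) The ratio $\rho_1(x)/|x|^\beta$ is positive and continuous on $|x|\ge\delta$, and tends to $c_\gamma$ by (b). Scaling gives the first claim. Since $T^{2-\beta}=\tau^{-\beta/2}$, part (b) gives $\rho_{K\tau}(x)\le c_\gamma K^{-\beta/2}T^{2-\beta}|x|^\beta$. The second claim follows for large $K$.

(d) The case $\tau=0$ is immediate, so let $0<\tau\le1$ and $0<\eta<1$. We use Laplace's method. By definition, $wy^2/2\ge\rho_\tau(y)-\kappa\psi^\gamma$. Therefore
\[
m_\tau(y)\le\bbE e^{-(1-\eta)wy^2/2}\le e^{-(1-\eta)\rho_\tau(y)}\,\bbE e^{(1-\eta)\kappa\psi^\gamma},
\]
and the last expectation is finite by (W). In the other direction, (W) provides $t_0$ such that
\[
(1+2t)^{-1/2}\,\bbP(t<\psi\le2t)\ge e^{-(1+\eta)\kappa t^\gamma}\qquad(t\ge t_0).
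\]
Let $s$ attain the minimum defining $\rho_\tau(y)$, and restrict the expectation in $m_\tau(y)$ to this event with $t=\max(s/\tau,t_0)$. This gives $k_\tau(y)\le(1+\eta)\rho_\tau(y)+C_\eta$. Thus $|k_\tau(y)-\rho_\tau(y)|\le\eta\rho_\tau(y)+C_\eta$. By the Lipschitz property in (a),
\[
|\rho_\tau(x+z)-\rho_\tau(x)|\le|z|\sqrt{2\rho_\tau(x)}+z^2/2\le\eta\rho_\tau(x)+C_\eta z^2 .
\]
Combining the two bounds gives (d) with $3\eta$ in place of $\eta$. \qed

\subsection*{Proof of Lemma \ref{lem:score}}

(a) Let $|y|>\delta T$, with $\tau$ small. We find $s$ and $U$ such that
\begin{equation}\label{eq:sU}
\av{1(\psi>s)}\le e^{-cT^2},\qquad wy^2\ge U\ \text{ on }\{\psi\le s\}.
\end{equation}
Under (E), take $s=Dy^2$ with $D$ so large that $H(s)\ge2y^2$. Since $k_\tau(y)\le y^2$, the first bound follows from \eqref{eq:tilt}. The second holds with $U=T^2/(\delta^{-2}+D)$.

Under (W), take $s=\{4\rho_\tau(y)/\kappa\}^{1/\gamma}$. For small $\tau$, we have $H(s)\ge3\rho_\tau(y)$ and $k_\tau(y)\le2\rho_\tau(y)$. As $\rho_\tau(y)\ge cT^2$, the first bound again follows. With $u=y^2/T^2\ge\delta^2$, Lemma \ref{lem:rho}(c) gives $1+\tau s\le Cu^{1-\beta/2}$. So the second bound holds with $U=cT^{2-\beta}|y|^\beta$.

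In both cases $U\ge cT^2$. By monotonicity and Lemma \ref{lem:small}, $\av b_{\tau,y}\ge\av b_{\tau,0}\ge\tau/2$ for small $\tau$. Then \eqref{eq:sU} gives, again for small $\tau$,
\[
\tau S_\tau(y)=\av{b(wy^2-1)}\ge(U-1)\av b-Ue^{-cT^2}\ge U\tau/4 .
\]

(b) By Lemma \ref{lem:small}, $S_\tau(y)\ge y^2-1-C_0\tau(1+y^4)$ for $|y|\le\delta_0T$. Let $\delta\le\delta_0$ satisfy $2C_0\delta^2\le1$. This lower bound is then increasing in $|y|$ on $[0,\delta T]$. With $c$ from (a), choose $0<\delta_1\le\delta$ with $\delta_1^2\le c/2$, and define
\[
\chi(y)=\bar y^2-1-C_0\tau(1+\bar y^4),\qquad\bar y=\min(|y|,\delta_1T).
\]
Then $\chi$ is non-decreasing in $|y|$, and for all $y$,
\[
S_\tau(y)\ge\chi(y)+\tfrac12S_\tau(y)1(|y|>\delta T).
\]
Also $y^2-\bar y^2\le y^2\{|y|/(\delta_1T)\}^{2/\gamma}=C\tau|y|^{2+2/\gamma}$. Therefore
\[
\sum_j\chi(y_j)\ge\sum_j\chi(\zeta_j)\ge\sum_j(\zeta_j^2-1)-C\tau\sum_j\big(1+\zeta_j^{2+2/\gamma}\big).
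\]
Neither sum on the right depends on $\tau$, and Chebyshev's inequality gives \eqref{eq:score}. \qed

\end{document}
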